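# Optimal entrywise estimation in Gaussian graphical models of large degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** How accurately can one entry of a $p\times p$ precision matrix with at most $k$ nonzero elements per column be estimated from $n$ Gaussian observations? Ren, Sun, Zhang and Zhou obtained the rate $\max\{n^{-1/2},k\log p/n\}$ when $p\ge k^\nu$ for some $\nu>2$. We remove this assumption and show that the answer changes. If $k\log(ep/k)\le n^{2/3}$, the minimax rate is $n^{-1/2}+(k/n)\log(1+\sqrt p/k)$ for every $p$. For larger $k$ a new term of order $(k/n)\min\{1,\sqrt{kp}/n\}$ appears. Our upper and lower bounds agree up to a factor $n^{o(1)}$ for all $k$ whenever $p/n\to\infty$. When $p/n$ has a limit in $[1,\infty)$, the largest degree permitting root-$n$ estimation is $n^{2/3+o(1)}$, and below this threshold we give an asymptotically normal estimator.

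## 1. Introduction

Suppose we observe $n$ independent vectors from $\mathcal N(0,\Sigma)$ in $\mathbb R^p$. The precision matrix $\Omega=(\omega_{ij})=\Sigma^{-1}$ determines the conditional independence graph, so inference about an edge is inference about one entry of $\Omega$. Fix $M>1$. Let $\mathcal G_0(M,k)$ be the class of precision matrices with spectrum in $[1/M,M]$ and at most $k$ nonzero elements in each column, and put
$$
R=R_{ij}(n,p,k)=\inf_{\hat\omega}\sup_{\Omega\in\mathcal G_0(M,k)}\mathbb E|\hat\omega-\omega_{ij}|.
$$
We ask two questions. What is the order of $R$? When is it $n^{-1/2}$?

The main theorem of Ren, Sun, Zhang and Zhou (2015) gives
$$
R\asymp\max\{n^{-1/2},\,n^{-1}k\log p\}\tag{1}
$$
when $3\le k\le c_0n/\log p$, $n$ is at most polynomial in $p$, and $p\ge k^\nu$ with $\nu>2$. See also Janková and van de Geer (2017). The last restriction recurs in the minimax theory for regression coefficients; see Cai and Guo (2017) and Xie and Huang (2026). If $p\asymp n$, it excludes all $k\ge\sqrt n$.

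The closest results for $k>\sqrt p$ concern regression. For a *known* design covariance, Dicker (2014) and Verzelen and Gassiat (2018) estimate the noise level at rate $\sqrt p/n$ when $p\ge n$. The latter authors also prove the regression analogue of the lower bound in Theorem 1(i) below. For an unknown covariance, they show that consistency can fail when $k$ is much larger than $n$. Without sparsity, Kong and Valiant (2018) handle an unknown covariance by polynomial approximation, and Lu (2026) finds the minimax rate for a linear functional when $p/n\in(1,\infty)$. To our knowledge, the rate for $\sqrt p<k<n$ with unknown covariance has not been determined in either model.

Write $K=k\log(ep/k)$ and define
$$
\psi_1=\frac1{\sqrt n}+\frac kn\log\Big(1+\frac{\sqrt p}k\Big),\qquad
\psi_2=\frac Kn\min\Big\{1,\frac{\sqrt{\{n+(p\wedge k^2)\}K}}n\Big\},\qquad
\psi=1\wedge(\psi_1+\psi_2).
$$

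**Theorem 1.** *Let $3\le k\le p$. The following hold for every pair $(i,j)$.*

*(i) There are $c,C>0$ depending only on $M$ such that*
$$c\,(1\wedge\psi_1)\le R\le C\psi .$$
*In particular, $R\asymp\psi_1$ whenever $K=O(n^{2/3})$.*

*(ii) For every $\varepsilon>0$ there are $c_\varepsilon,C_\varepsilon>0$, depending only on $\varepsilon$ and $M$, such that $R\ge c_\varepsilon n^{-\varepsilon}\psi$ whenever $p\ge C_\varepsilon n$.*

*(iii) If $\liminf p/n\ge1$ and $k\ge n^{2/3+\eta}$ for a fixed $\eta>0$, then $\sqrt n\,R\to\infty$.*

For $p=n^b$ with $1<b<4/3$, the risk has five phases, shown here up to factors $n^{o(1)}$.

| Degree | Minimax risk |
|---|---|
| $k\le\sqrt n$ | $n^{-1/2}$ |
| $\sqrt n\le k\le\sqrt p$ | $k/n$ |
| $\sqrt p\le k\le n^{2/3}$ | $\sqrt p/n$ |
| $n^{2/3}\le k\le n^2/p$ | $k^{3/2}p^{1/2}/n^2$ |
| $n^2/p\le k\le n$ | $k/n$ |

Result (1) concerns the first two rows. In the interior of the third and fourth ranges, it overstates the risk by a power of $n$. For $b\ge4/3$, Theorem 1 shows that the exponent in (1) is correct for all $k\le n$.

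Two gaps remain, both for $K\gg n^{2/3}$: the factor $n^{-\varepsilon}$ in (ii), and the exact rate when $p/n$ has a limit in $[1,\infty)$.

Section 2 presents the estimator and the lower bounds. Section 3 gives applications and Section 4 discusses the gaps. Sections 5 and 6 contain the proofs.

*Notation.* We write $\|\cdot\|$ for the Euclidean or spectral norm, and $\|\cdot\|_F$ for the Frobenius norm of a matrix or tensor. The point mass at $x$ is $\delta_x$. The symbol $\tilde O$ hides powers of $\log n$. Constants $c,C$ may change from line to line.

## 2. Methodology and statistical inference

### 2.1. Methodology

We start from the regression used by Ren et al. (2015). Let $A=\{i,j\}$, possibly with $i=j$, and $p_A=p-|A|$. Let $Y$ and $X$ be the columns of the data indexed by $A$ and $A^c$. Then
$$Y=X\beta+\epsilon,\qquad\beta=-\Omega_{A^c,A}\Omega_{A,A}^{-1}.$$
The rows of $X$ are $\mathcal N(0,\Gamma)$ with $\Gamma=\Sigma_{A^c,A^c}$. The noise $\epsilon$ is independent of $X$ and has rows $\mathcal N(0,\Theta)$ with $\Theta=\Omega_{A,A}^{-1}$. The matrix $\beta$ has at most $2k$ nonzero rows, and $\|\beta\|_F\le2M^2$.

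Split the data into three parts $(X_a,Y_a)$ with $n_0=\lfloor n/3\rfloor$ rows each. Let $\mathcal S$ be the set of unit vectors in $\mathbb R^{p_A}$ with at most $4k$ nonzero coordinates. Fix an integer $s\le p_A$.

*Pilot.* Let $\hat\beta$ minimize $\|Y_1-X_1b\|_F$ over matrices $b$ with at most $2k$ nonzero rows and $\|b\|_F\le2M^2$.

*Screening.* Let $\hat B\in\mathbb R^{p_A\times n_0}$ minimize
$$\Phi_1(B)=\sqrt K\max_a\|B_{a\cdot}\|+\sup_{x,x'\in\mathcal S}|x'^T(BX_2-I)x|.$$
Let $T$ index the $s$ rows of $\hat B(Y_2-X_2\hat\beta)$ of largest norm.

*Weighting.* Among symmetric $n_0\times n_0$ matrices of trace one, let $\hat W$ minimize
$$\Phi_2(W)=\sqrt{n_0K}\,\|W\|+\sup_{x\in\mathcal S}\big(|x^TX_3^TWX_3x|-M\|x_{T^c}\|^2\big)_+.$$
Set
$$\hat\Theta=(Y_3-X_3\hat\beta)^T\hat W(Y_3-X_3\hat\beta).$$
Truncate the eigenvalues of $\hat\Theta$ to $[1/(2M),2M]$ and invert to obtain $\hat\Omega_{A,A}$.

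The weight $\hat W$ may be indefinite. Its unit trace preserves the noise level, while it nearly cancels the contribution of every sparse pilot error supported on $T$. If $\Gamma$ were known, the quadratic form of Dicker (2014) and Verzelen and Gassiat (2018) would supply such a weight. Since $\Phi_2$ is observable, it is enough that this weight exists. This use of an unknown feasible point is borrowed from the linear debiasing method of Javanmard and Montanari (2014).

### 2.2. Statistical inference

The next two theorems need sparsity only in the columns of $\Omega$ indexed by $A$.

**Theorem 2.** *Suppose $\Omega$ has spectrum in $[1/M,M]$ and columns $i,j$ have at most $k$ nonzero elements each. Let $K\le c_0n$ for a small $c_0=c_0(M)$. If $s=p_A$ or $8k\le s<p_A$, then*
$$
\mathbb E\|\hat\Omega_{A,A}-\Omega_{A,A}\|\le C\Big\{\frac{\sqrt{n+s}}n\Big(1+\frac{K^{3/2}}n\Big)+1\{s<p_A\}\frac kn\log\frac{ep}s\Big\}.
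$$
*With $I/n_0$ in place of $\hat W$, the risk is at most $C(n^{-1/2}+K/n)$.*

**Theorem 3.** *In the setting of Theorem 2, let $p=O(n)$, $K=o(n^{2/3})$ and $s=p_A$. Then $\|\hat W\|_F=O_P(n^{-1/2})$ and, uniformly in $\Omega$,*
$$
\frac{\hat\omega_{ij}-\omega_{ij}}{\|\hat W\|_F\,(\hat\omega_{ii}\hat\omega_{jj}+\hat\omega_{ij}^2)^{1/2}}\xrightarrow{D}\mathcal N(0,1).
$$

### 2.3. Lower bound

Let $R_0(n,p,k)$ be the minimax risk for a diagonal entry, which we denote by $\omega_{00}$. It is nondecreasing in $k$. It is also nondecreasing in $p$, since independent variables can be appended.

Append one independent standard normal variable and rotate it with variable $0$ through $45$ degrees. The new precision matrix has entries $(\omega_{00}+1)/2$ and $(\omega_{00}-1)/2$ on these two coordinates, and each column gains at most one nonzero element. Hence
$$R_{ij}(n,p,k)\ge\tfrac12R_0(n,p-1,k-1)\qquad\text{for all }i,j.\tag2$$

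**Theorem 4.** *Fix $0<\varepsilon<1/20$. There are $\kappa\in(0,1)$, $C'_\varepsilon$ and $n_\varepsilon$, depending on $\varepsilon$ and $M$, with the following property. Suppose $n\ge n_\varepsilon$ and*
$$n^{2/3+\varepsilon}\le k\le n/2\le p\le n^2/k.$$
*Put $v_*=(1+2\varepsilon)n$ if $p\le n^{10/9}$, and $v_*=C'_\varepsilon n$ otherwise. Then, for every integer $m\ge1$,*
$$
R_0(n,p,k)\ge c\min\Big\{\Big(\frac\kappa2\Big)^{2m}\frac{k^{3/2}p^{1/2}}{n^{2+4\varepsilon}},\ \ \sqrt{\frac m{v_*}}\min_{m\le j\le2m+2}\Big(\frac p{v_*}\Big)^{j/2}\Big\},\tag3
$$
*where $c>0$ depends only on $M$.*

In the construction, the covariance of variable $0$ with the others is the sum of two vectors. One is a sparse regression vector. The other is dense, and is produced from the first by a hidden low-rank perturbation of the design covariance. To leading order, only the first contributes to $\omega_{00}$. We move squared length from one vector to the other while changing the law of the data only slightly.

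## 3. Applications

### 3.1. When is the parametric rate attainable?

**Corollary 1.** *Let $n\to\infty$ and $p/n\to\gamma\in[0,\infty]$.*

*(i) If $\gamma<1$, then $R\asymp n^{-1/2}$ for all $k$.*

*(ii) If $1\le\gamma<\infty$, then $R\asymp n^{-1/2}$ for $k=O(n^{2/3}/\log n)$. This fails for $k\ge n^{2/3+\eta}$, for every $\eta>0$.*

*(iii) If $\gamma=\infty$, then $R\asymp n^{-1/2}$ if and only if $k=O(\sqrt n/\log(p/n))$.*

*Proof.* The upper bound in (i) is classical and is attained by the inverse sample covariance. Part (ii) follows from Theorem 1(i) and (iii).

For (iii), put $x=k/\sqrt n$ and $P=\sqrt{p/n}\to\infty$. Then $\sqrt n\psi_1=1+x\log(1+P/x)$, which is bounded exactly when $x\log P$ is bounded. In that case $K=O(\sqrt n\log n)$, so Theorem 1(i) gives both implications. ∎

### 3.2. The noise level in sparse regression

Consider a Gaussian linear regression on $p-1$ covariates with at most $k-1$ nonzero coefficients. Suppose the joint covariance of response and covariates is unknown, with spectrum in $[1/M,M]$. The noise variance is $1/\omega_{00}$.

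Theorem 2 applies to this class with $A=\{0\}$, and the class contains $\mathcal G_0(M,k)$. Therefore Theorem 1 also holds for estimating the noise variance. In particular, the lower-bound rate of Verzelen and Gassiat (2018, Proposition 2.4) is attained without knowledge of the design covariance when $K=O(n^{2/3})$. This includes the transition near $k=\sqrt p$.

## 4. Discussion

### 4.1. Logarithmic factors

The factor $n^{-\varepsilon}$ in Theorem 1(ii) cannot simply be deleted. Take $k\asymp n^{3/4}$ and $pK\asymp n^2$. Then $\psi\asymp k\log n/n$, whereas Theorem 2 with $s\asymp p/\log^2n$ gives $R=O(k\log\log n/n)$. We do not know the exact subpolynomial factor when $K\gg n^{2/3}$.

### 4.2. The proportional regime

Suppose $p/n\to\gamma\in(1,\infty)$ and $k\ge n^{2/3+\eta}$. Taking $m$ to be a small multiple of $\log n$ in (3) shows that $R$ exceeds $n^{-1/2}$ by a power of $n$. We do not identify that power. In the dense problem solved by Lu (2026), the exponent depends on both $\gamma$ and the condition number.

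### 4.3. Computation

The estimator uses $k$ and $M$ and involves searches over sparse supports. We make no claim that it can be computed in polynomial time. Xie and Huang (2026) give evidence of computational barriers in related problems.

## 5. Proofs of Theorems 1–3

### 5.1. Proof of Theorem 2

In this proof and the next we write $n$ for $n_0$, which affects only constants. Put $\Delta=\beta-\hat\beta$. Taking a $1/4$-net on each support gives a subset of $\mathcal S$ of size $e^{CK}$. The supremum over $\mathcal S$ of the absolute value of a linear, bilinear or quadratic form is at most twice its maximum over this net.

*Step 1: The pilot.* By Bernstein's inequality and the net, $\inf_{x\in\mathcal S}\|X_1x\|^2\ge n/(2M)$ with probability at least $1-2e^{-cn}$. Likewise $\mathbb E\sup_{x\in\mathcal S}\|\epsilon_1^TX_1x\|^2\le CnK$. The definition of $\hat\beta$ gives $\|X_1\Delta\|_F^2\le2|\operatorname{tr}(\epsilon_1^TX_1\Delta)|$ and $\|\Delta\|_F\le4M^2$. Thus
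$$\mathbb E\|\Delta\|_F^2\le CK/n.\tag4$$

*Step 2: Screening.* If $s=p_A$, then $T^c$ is empty. Suppose $8k\le s<p_A$, and write $\hat\Phi_1=\Phi_1(\hat B)$. Comparison with $B=\Gamma^{-1}X_2^T/n$, again using Bernstein's inequality, gives $\mathbb E\hat\Phi_1^2\le CK/n$.

We have $\hat B(Y_2-X_2\hat\beta)=\Delta+E$, where $E=(\hat BX_2-I)\Delta+\hat B\epsilon_2$. Let $S$ be the row support of $\Delta$, so that $|S|\le4k$ and $|T\setminus S|\ge s/2\ge4k$. Every unselected row of $\Delta+E$ is no longer than any selected row. Therefore
$$\|\Delta_{T^c}\|_F^2\le2\|E_S\|_F^2+\frac{8k}{|T\setminus S|}\|E_{T\setminus S}\|_F^2.$$

Any $4k$ rows of $(\hat BX_2-I)\Delta$ have Frobenius norm at most $\hat\Phi_1\|\Delta\|_F$. Given $X_2$, the entries $e_a$ of a column of $\hat B\epsilon_2$ are centered Gaussians with variance at most $\sigma^2=M\hat\Phi_1^2/K$. By Jensen's inequality, the average of $e_a^2$ over any set of at least $s/2$ indices is at most
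$$4\sigma^2\log\Big(\frac2s\sum_ae^{e_a^2/(4\sigma^2)}\Big),$$
whose conditional expectation is at most $C\sigma^2\log(ep/s)$. Since $\Delta$ is independent of the second subsample,
$$\mathbb E\|\Delta_{T^c}\|_F^2\le C\{(K/n)^2+(k/n)\log(ep/s)\}.\tag5$$

*Step 3: An oracle weight.* Condition on the first two subsamples and write $X=X_3$. The matrix $G=X_T\Gamma_{T,T}^{-1}X_T^T$ is a sum $\sum_{a=1}^sz_az_a^T$ with independent $z_a\sim\mathcal N(0,I_n)$. Define the trace-one matrix
$$W^*=\frac In-\frac{G-n^{-1}\operatorname{tr}(G)I}{n^2}.$$
The standard Wishart bound $\mathbb E\|G-sI\|^2\le Cn(n+s)$ (Vershynin, 2018, Theorem 4.6.1) gives $\mathbb E\|W^*\|^2\le C(n+s)/n^3$.

Fix $x\in\mathcal S$. After an orthogonal change of the $z_a$, we can write $g=Xx=\sigma_0z_0+\sigma_1z_1$. Here $z_0$ is a further independent standard normal vector, $\sigma_0^2+\sigma_1^2\le M$, and
$$\sigma_0^2=x^T(\Gamma-\Gamma_{\cdot,T}\Gamma_{T,T}^{-1}\Gamma_{T,\cdot})x\le M\|x_{T^c}\|^2.$$
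Moreover,
$$g^TW^*g=\frac{\|g\|^2}n-\Big(\frac{g^Tz_1}n\Big)^2-\frac{\|g\|^2}{n^2}\Big(U-\frac{\operatorname{tr}G}n\Big),$$
where $U=\sum_{a\ge2}(g^Tz_a)^2/\|g\|^2\sim\chi^2_{s-1}$ and $\operatorname{tr}G\sim\chi^2_{ns}$. Apply Bernstein's inequality to $\|g\|^2$, $g^Tz_1$, $U$ and $\operatorname{tr}G$. For $y\ge1$, with probability at least $1-8e^{-y}$,
$$|g^TW^*g-\sigma_0^2|\le Cn^{-1}\sqrt{(n+s)y}\,(1+y/n)^{3/2}.$$
The difference on the left is a quadratic form in $x$. Take a union bound over the net and integrate the tail. Since $K\le n$, we obtain, conditionally on the first two subsamples,
$$\mathbb E\,\Phi_2(\hat W)^2\le\mathbb E\,\Phi_2(W^*)^2\le C(n+s)K/n^2.\tag6$$

*Step 4: The error.* Decompose
$$\hat\Theta-\Theta=(\epsilon_3^T\hat W\epsilon_3-\Theta)+(\Delta^TX_3^T\hat W\epsilon_3+\epsilon_3^T\hat WX_3\Delta)+\Delta^TX_3^T\hat WX_3\Delta.\tag7$$
The noise $\epsilon_3$ is independent of $(\Delta,X_3,\hat W)$, and $\operatorname{tr}\hat W=1$. So the first two terms have conditional expected norms at most $C\sqrt n\|\hat W\|$ and $C\|\hat W\|\|X_3\Delta\|_F$. By (6) and Cauchy–Schwarz, both have expectation at most $C\sqrt{n+s}/n$.

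The last term has norm at most $\Phi_2(\hat W)\|\Delta\|_F^2+M\|\Delta_{T^c}\|_F^2$, which is bounded by (4)–(6). With the weight $I/n$, (4) and (7) directly give the bound $C(n^{-1/2}+K/n)$.

Finally, truncation is the Frobenius projection onto a convex set containing $\Theta$, and inversion is Lipschitz on that set. ∎

### 5.2. Proof of Theorem 3

By (6), $\|\hat W\|=O_P(1/n)$, so $\|\hat W\|_F=O_P(n^{-1/2})$. Unit trace gives $\|\hat W\|_F\ge n^{-1/2}$. The last two terms of (7) are $O_P(\sqrt K/n+(K/n)^{3/2})=o_P(n^{-1/2})$.

Given $\hat W$ with eigenvalues $\lambda_a$, the first term has the law of $\sum_a\lambda_a(e_ae_a^T-\Theta)$ with independent $e_a\sim\mathcal N(0,\Theta)$. Since $\|\hat W\|/\|\hat W\|_F\to0$ in probability, Lyapunov's theorem applies conditionally. Truncation is inactive with probability tending to one. The variance of $(\Omega_{A,A}e_a)_i(\Omega_{A,A}e_a)_j$ is $\omega_{ii}\omega_{jj}+\omega_{ij}^2$, so the delta method and Slutsky's lemma finish the proof. ∎

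### 5.3. Proof of Theorem 1

*Upper bound in (i).* If $K>c_0n$, then $\psi\ge c$ and the estimator $0$ suffices. Otherwise apply Theorem 2 with $s=p_A\wedge3k^2$, and use the better of its two bounds. We have $k\wedge\sqrt p\le Ck\log(1+\sqrt p/k)$. If $s<p_A$, then also $\log(ep/s)\le2\log(1+\sqrt p/k)$. Hence $R\le C\psi$. The first of these inequalities also gives $\psi_2=O(\psi_1)$ when $K=O(n^{2/3})$.

*Lower bound in (i).* This is the mixture argument of Ren et al. (2015) and Verzelen and Gassiat (2018). By (2) it suffices to bound $R_0(n,p-1,k-1)$. Changing one diagonal entry of $I$ by $c/\sqrt n$ gives $R_0\ge cn^{-1/2}$.

Next put $N=p-2$ and $k'=(k-2)\wedge\lfloor\sqrt N\rfloor$. For a uniform $k'$-subset $S$ of $\{1,\dots,N\}$, let
$$\Sigma_S=I+a(e_0\mathbf 1_S^T+\mathbf 1_Se_0^T),\qquad a^2=\min\Big\{\frac{\log(1+N/k'^2)}{2n},\frac c{k'}\Big\}.$$
For small $c$, $\Sigma_S^{-1}\in\mathcal G_0(M,k-1)$ and $\omega_{00}=(1-k'a^2)^{-1}$. The likelihood ratio of the mixture to the model $\Sigma=I$ has second moment
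$$\mathbb E(1-a^2|S\cap S'|)^{-n}\le\mathbb Ee^{2na^2|S\cap S'|}\le\exp\{(k'^2/N)(e^{2na^2}-1)\}\le e,$$
where $S'$ is an independent copy of $S$. Le Cam's lemma gives $R_0\ge ck'a^2$. Since $k'\log(1+N/k'^2)\ge ck\log(1+\sqrt p/k)$, the claim follows.

*Part (ii).* We may assume that $\varepsilon$ is small and $n$ is large. If $p>n^3$, then $\psi\le C(1\wedge\psi_1)$: for $k\le n$ we have $K/n\le C\psi_1$, and for $k>n$ we have $\psi_1\ge c$. So assume $p\le n^3$. Then
$$\psi_2\le C(\log n)^{3/2}r,\qquad r=(k/n)\min\{1,\sqrt{kp}/n\}.$$
If $k\le n^{2/3+2\varepsilon}$, then $r\le Cn^{3\varepsilon}\psi_1$ and (i) suffices. Otherwise apply Theorem 4 with
$$k'=(k-1)\wedge\lfloor n^{1-\varepsilon}\rfloor,\qquad p'=(p-1)\wedge\lfloor n^2/k'\rfloor,\qquad m=\Big\lceil\frac{\log n}{\log(p'/v_*)}\Big\rceil.$$
The second term in (3) is at least $c_\varepsilon$. If $C_\varepsilon$ is large, then $(\kappa/2)^{2m}\ge c_\varepsilon n^{-\varepsilon}$. Also $k'^{3/2}p'^{1/2}/n^2\ge cn^{-2\varepsilon}(1\wedge r)$. With (2) and (i), this gives $R\ge c_\varepsilon n^{-8\varepsilon}\psi$. Replace $\varepsilon$ by $\varepsilon/8$.

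*Part (iii).* We may assume $\eta<1/10$. Fix $m$ and apply Theorem 4 with $\varepsilon=\min\{\eta/4,1/m\}$, $k'=\lceil n^{2/3+\eta}\rceil-1$ and $p'=(p\wedge n)-1$. The first term in (3) is of order at least $n^{-1/2+\eta/2}$. Since $p'/n\to1$, the second is eventually at least $c\sqrt{m/n}$, with $c$ independent of $m$. Thus $\liminf\sqrt nR\ge c\sqrt m$ for every $m$. ∎

## 6. Proof of Theorem 4

Notation in this section is local, and $n$ is large. Note that $p\le n^{4/3}$. Put $D_0=\lceil30/\varepsilon\rceil$ and $D=2D_0$. Choose $\varrho>0$ so small that $\|\Sigma-I\|\le3\varrho$ implies
$$\operatorname{spec}(\Sigma^{-1})\subset[M^{-1/2},M^{1/2}],\qquad\|\Sigma^{-1}\|^2\le1+\varepsilon/2.$$
The small constant $\kappa$ is chosen last. Constants $C$ may depend on $\varepsilon$ and $M$, but not on $\kappa$. Asymptotic notation may also depend on $\kappa$, and is uniform in $m$.

### 6.1. Two lemmas

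Moment matching is a standard tool for lower bounds (Lepski, Nemirovski and Spokoiny, 1999; Cai and Low, 2011). The fact that a sparse signal can imitate additional noise is used by Comminges et al. (2021). We need the following version.

**Lemma 1.** *Let $\mu_0$ be $\mathcal N(0,I_d)$, or the uniform law on $[-1,1]$ with $d=1$. Let $\mu=(1-q)\delta_0+q\mu_0$ with $0<q<1$. Suppose all moments of orders $1,\dots,D$ of a law $\eta$ are at most $c_Dq(d+1)^{-D}$ in absolute value, where $c_D>0$ is small and depends only on $D$. Then there is a law $\mu_1\le2\mu_0$ such that $(1-q)\delta_0+q\mu_1$ and $\mu*\eta$ have the same moments up to order $D$.*

*Proof.* Let $\mathsf p_0=1,\mathsf p_1,\dots,\mathsf p_D$ be the orthonormal polynomials of a marginal of $\mu_0$. There are bounded functions $f_0=1,f_1,\dots,f_D$ with $\int f_a\mathsf p_b=1\{a=b\}$ under that marginal. Indeed, for $a\ge1$ one can take polynomials restricted to $[-1,1]$. Extend both families to multi-indices by tensor products.

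For $1\le|a|\le D$ put $c_a=q^{-1}\int\mathsf p_a\,d(\mu*\eta-\mu)$. Since $\mathsf p_a$ involves at most $D$ variables, $|c_a|\le C_Dc_D(d+1)^{-D}$. There are at most $(d+1)^D$ such indices. So for small $c_D$ we may take $d\mu_1=(1+\sum_ac_af_a)\,d\mu_0$. ∎

We next introduce a norm on differential operators. Equip the symmetric $p\times p$ matrices with the Frobenius inner product. Let $\Xi$ have independent circular complex Gaussian coordinates of variance $\bar v=(1+\varepsilon)n/2$ in an orthonormal basis. Write a polynomial on this space as $P=\sum_\ell P_{(\ell)}$, where $P_{(\ell)}(E)=\langle U_\ell,E^{\otimes\ell}\rangle$ with $U_\ell$ symmetric. Define
$$\|P\|_*^2=\mathbb E|P(\Xi)|^2=\sum_\ell\ell!\,\bar v^\ell\|U_\ell\|_F^2,\qquad|P|_\sharp=\sum_\ell D^{\ell/2}\|P_{(\ell)}\|_*.$$
Symmetrization does not increase tensor norms, and a multinomial coefficient with $j$ parts and total $\ell$ is at most $j^\ell$. Hence
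$$\|P_1\cdots P_j\|_*\le|P_1|_\sharp\cdots|P_j|_\sharp\qquad(j\le D).\tag8$$

Let $\mathcal A$ be the set of $\Sigma$ with $\|\Sigma-I\|\le2\varrho$ such that $\Sigma^{-1}=\Omega'+\Omega''$ for symmetric matrices satisfying:

- $\Omega'$ has at most $k/2$ nonzero elements per column;
- $\Omega''$ has zero diagonal, and its entries are at most $c'kn^{-1/2-\varepsilon}/p$ in absolute value, where $c'=2^{-D-2}c_D$.

The next lemma lets us work in $\mathcal A$ instead of $\mathcal G_0(M,k)$.

**Lemma 2.** *For every statistic $f$ with values in $[0,1]$, there is a smooth compactly supported function $F$ from symmetric matrices to $[0,1]$ with the following properties.*

*(a) For each $\Sigma\in\mathcal A$ there is a prior $\pi$ on $\{\Omega\in\mathcal G_0(M,k):\omega_{00}=(\Sigma^{-1})_{00}\}$ such that $F(\Sigma)=\int\mathbb E_\Omega f\,d\pi+o(1)$, uniformly in $\Sigma$ and $f$.*

*(b) Let $\Sigma$ be random with $\mathbb P(\|\Sigma-I\|>2\varrho)\le e^{-\sqrt n}$. For every nonrandom polynomial $P$ of degree at most $\log^2n$,*
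$$\big(\mathbb E|P(\nabla)F(\Sigma)|^2\big)^{1/2}\le2\|P\|_*.$$

*Proof.* Put $a=n^{-1/2-\varepsilon}$ and $q_1=k/(4p)$. Let $\Upsilon$ be symmetric with zero diagonal and independent entries above the diagonal. Each entry is uniform on $[-a,a]$ with probability $q_1$, and zero otherwise.

Consider any symmetric matrix with independent centered entries bounded by $2a$ and of variance at most $q_1a^2$. By the matrix Bernstein inequality (Tropp, 2012), its norm exceeds $x$ with probability at most $2p\exp\{-cx^2/(pq_1a^2+ax)\}$. For $x=n^{-\varepsilon/2}$ this is $O(n^{-10})$. Also $pka^2\le n^{1-2\varepsilon}$. So the event
$$\mathcal E=\{\|\Upsilon\|\le n^{-\varepsilon/2},\ \|\Upsilon\|_F^2\le n^{1-2\varepsilon}\}$$
has probability $1-o(1)$.

Let $G(\Sigma)$ be the expectation of $f$ under covariance $\Sigma$, and put $G_\Upsilon(\Sigma)=G((\Sigma^{-1}+\Upsilon)^{-1})$. Define
$$F(\Sigma)=\chi(\Sigma)\,\mathbb E[G_\Upsilon(\Sigma)1_{\mathcal E}].$$
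Here $\chi$ is the indicator of $\{\|\Sigma-I\|\le5\varrho/2\}$, convolved in each entry with the standard bump of radius $\varrho/(4p)$. It equals one near $\{\|\Sigma-I\|\le2\varrho\}$ and vanishes outside $\{\|\Sigma-I\|<3\varrho\}$. Its derivative tensors of order at most $\log^2n$ have norm at most $\exp(C\log^3n)$.

(a) Apply Lemma 1 entrywise with $\eta=\delta_{\Omega''_{ij}/a}$. This gives a symmetric $\Upsilon'$ with zero diagonal and independent entries in $[-a,a]$. Each entry is nonzero with probability $q_1$ and has the same first $D$ moments as $\Omega''_{ij}+\Upsilon_{ij}$.

Pass from $\Sigma^{-1}+\Upsilon$ to $\Omega'+\Upsilon'$ one entry at a time. By the Bernstein bound, each intermediate matrix is within $o(1)$ of $\Sigma^{-1}$ with probability $1-O(n^{-10})$, whatever the value of the current entry. In that region, the $(D+1)$st derivative of $\mathbb E_\Omega f$ in one entry is $O(n^{(D+1)/2})$, by (9) below and the chain rule. Taylor's formula bounds the total change by $O(p^2\{(a\sqrt n)^{D+1}+n^{-10}\})=o(1)$.

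With probability $1-o(1)$, each column of $\Upsilon'$ has at most $k/2$ nonzero elements and $\Omega'+\Upsilon'\in\mathcal G_0(M,k)$. Take $\pi$ to be the law of $\Omega'+\Upsilon'$ conditioned on this event.

(b) We first prove a Bhattacharyya-type inequality. With $(x)_\ell$ the rising factorial,
$$\sum_{\ell\ge0}\frac{\|\nabla^\ell G(\Sigma)\|_F^2}{\ell!\,(n/2)_\ell\,\|\Sigma^{-1}\|^{2\ell}}\le1.\tag9$$
A linear change of variables reduces this to $\Sigma=I$. Differentiating the joint density in the direction $E$ is the same as applying $\frac12\sum_{i\le n}\nabla_{x_i}^TE\nabla_{x_i}$. Cauchy–Schwarz and Hermite orthogonality therefore give
$$\Big|\sum_\ell\langle U_\ell,\nabla^\ell G(I)\rangle\Big|^2\le\sum_\ell\mathbb E\big|\langle U_\ell,(\mathsf Z^T\mathsf Z/2)^{\otimes\ell}\rangle\big|^2,$$
where $\mathsf Z$ is an $n\times p$ standard complex Gaussian matrix.

By Wick's formula, the $\ell$th term on the right is a combination of inner products of $U_\ell$ with its index permutations. The coefficients are nonnegative and do not depend on $p$. The term is thus at most $\|U_\ell\|_F^2$ times its value for $p=1$ and $U_\ell=1$. That value is $\mathbb E|\sum_i\mathsf Z_i^2/2|^{2\ell}=\ell!(n/2)_\ell$. Duality gives (9).

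Now let $\|\Sigma-I\|\le3\varrho$, assume $\mathcal E$, and put $B=(I+\Upsilon\Sigma)^{-1}$. Replacing $\Sigma$ by $\Sigma+E$ changes $(\Sigma^{-1}+\Upsilon)^{-1}$ by
$$B^TE(I+B\Upsilon E)^{-1}B=\sum_{j\ge0}B^TE(-B\Upsilon E)^jB.$$
Put $a_i=\|B\|^{2i}\|\nabla^iG((\Sigma^{-1}+\Upsilon)^{-1})\|_F/(i!\bar v^i)^{1/2}$. Since $\|B\|=1+o(1)$, (9) gives $\sum_{i\le\log^2n}a_i^2\le1$.

Insert the series into the Taylor expansion of $G$. In degree $\ell\ge1$, there are $\binom{\ell-1}{i-1}$ terms involving $\nabla^iG$. Each is, up to sign, an index permutation of $(B^{\otimes2i}\nabla^iG)\otimes(B\Upsilon)^{\otimes(\ell-i)}/i!$. Hence, for $\ell\le\log^2n$,
$$\frac{\|\nabla^\ell G_\Upsilon(\Sigma)\|_F}{(\ell!\bar v^\ell)^{1/2}}\le a_\ell+\sum_{j\ge1}\Big(\frac{\ell^2\|B\Upsilon\|_F}{\sqrt{\bar v}}\Big)^j=a_\ell+\tilde O(n^{-\varepsilon}).$$
Consequently $|P(\nabla)F|\le(1+o(1))\|P\|_*$ on $\{\|\Sigma-I\|\le2\varrho\}$. Elsewhere it is at most $\exp(C\log^3n)\|P\|_*$, which contributes negligibly. ∎

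### 6.2. Constructing the priors

Index the variables by $0,\dots,p-1$. We define an integer $N$, a matrix $\Gamma_0$, and maps $J_1,J_2:\mathbb R^N\to\mathbb R^{p-1}$.

*Case I: $p\le n^{10/9}$.* Take $N=p-1$ and $\Gamma_0=J_1=J_2=I$.

*Case II: $p>n^{10/9}$.* Take a normalized Hadamard matrix whose order is a power of two in $(k/16,k/8]$. Let $Q$ be the $N\times N$ block diagonal matrix made of as many copies as $2N\le p-1$ allows. Put
$$\Gamma_0=\begin{pmatrix}I&\varrho Q^T\\\varrho Q&I\end{pmatrix}\oplus I,\qquad J_1x=(x,0,0),\qquad J_2x=(0,Qx/\varrho,0).$$
The purpose of $Q$ is to spread out sparse vectors.

In both cases $N\ge p/3$, $\|\Gamma_0-I\|\le\varrho$, and $J_1^T\Gamma_0J_1=J_2^T\Gamma_0J_1=I$. Each column of $\Gamma_0^{-1}$ has at most $k/8+1$ nonzero elements. For $h\in\mathbb R^N$ and $H\in\mathbb R^{N\times N}$, define
$$\Sigma(h,H)=\begin{pmatrix}1&(\Gamma_0J_1h)^T\\\Gamma_0J_1h&\Gamma\end{pmatrix},\qquad\Gamma=\Gamma_0+\Gamma_0(J_1HJ_2^T+J_2H^TJ_1^T)\Gamma_0.$$

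**Parameters.** Set
$$\theta^2=n^{-1-\varepsilon}\sqrt{kN}\le n^{-\varepsilon},\qquad a_0=kn^{-1-\varepsilon},\qquad k_0=k/8,\qquad q=k_0/N,$$
$$L=\Big\lceil\frac{30\log n}{\log(1/\kappa)}\Big\rceil,\qquad d=2(D_0+1)(L+2)^2,\qquad t_0=c''(d+1)^{-D},$$
where $c''=c''(D)>0$ is small. Thus $d$ and $1/t_0$ are $\tilde O(1)$.

**Signed weights.** The absolute values of the coefficients of all Lagrange polynomials on $\{0,1/j,\dots,1\}$ sum to at most
$$\sum_{i=0}^j\frac{(2j)^j}{i!(j-i)!}\le(4e)^j.$$
So any prescribed moments of orders $0,\dots,j$, bounded by $B$, belong to a signed measure on these nodes of total variation at most $(4e)^jB$.

Fix a smooth $\phi:[0,\infty)\to[0,1]$ equal to one on $[0,1]$ and to zero on $[2,\infty)$. After affine changes of variable, we obtain signed measures as follows:

- $\Lambda_1$ on $[0,t_0]$, with $\int t^i\,d\Lambda_1=1$ for $0\le i\le D_0$;
- $\Lambda_2$ on $[\kappa,2\kappa]$, with $\int\tau^i\,d\Lambda_2=1\{i=0\}$ for $0\le i\le L+1$;
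- $\Lambda_3$ on $[0,\kappa/2]$, with $\int b^i\,d\Lambda_3=\phi(i/m)$ for $0\le i\le L+1$.

Their total variations are at most $(4e/t_0)^{D_0}$, $(4e)^{L+1}$ and $(4e)^{L+1}(2/\kappa)^{2m}$. Also let $\Lambda_4=\delta_\theta-(1+\kappa\theta^2)\delta_0$.

The product of the four measures has nodes $(t_l,\tau_l,b_l,\theta_l)$ and weights $\lambda_l$, for $1\le l\le d$. If $\kappa$ is small, then
$$\sum_l\lambda_l=-\kappa\theta^2,\qquad\sum_l|\lambda_l|\le n^\varepsilon(2/\kappa)^{2m}.$$

Let $\Delta$ be the minimum in (3) multiplied by a small absolute constant $c_1\le1$. Since $R_0\ge cn^{-1/2}$, we may assume $\Delta\ge n^{-1/2}$. Put $\lambda_l'=\Delta\lambda_l/(\kappa\theta^2)$. The first term of (3) ensures that
$$\sum_l\lambda_l'=-\Delta,\qquad\sum_l|\lambda_l'|\le a_0/2.\tag{10}$$
For $s\in[0,1]$ define $\alpha_l=(a_0+s\lambda_l')^{1/2}$.

**Random vectors.** Let the pairs $(w_{lj},z_{lj})$, for $l\le d$ and $j\le N$, be independent centered Gaussians with covariance
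$$\frac1N\begin{pmatrix}\kappa&-b_l\\-b_l&\tau_l-\theta_l^2\end{pmatrix}.$$
On $\mathbb R^d$ consider the law
$$\nu=\{(1-q)\delta_0+q\,\mathcal N(0,I_d)\}*\mathcal N\big(0,\operatorname{diag}(qt_l/(1-t_l))\big).$$
By the choice of $t_0$, Lemma 1 gives a sparse law $\nu'=(1-q)\delta_0+q\mu_1$ with the same moments up to order $D$.

Independently of the $w_l$ and $z_l$, draw $y_1,\dots,y_N$ independently from $\nu'$ or from $\nu$. Put
$$u_{lj}=\sqrt{(1-t_l)/k_0}\;y_{jl},\qquad g_l=u_l+\theta_lw_l,\qquad r_l=\theta_lu_l+z_l,$$
$$h=\sum_l\alpha_lg_l,\qquad H=\sum_lw_lr_l^T,\qquad\Sigma_s=\Sigma(h,H).$$
Under either law, $u_{lj}$ has mean zero and variance $1/N$. Our two priors are the laws of $\Sigma_0$ and $\Sigma_1$ under $\nu'$. The law $\nu$ serves to compare them.

Let $V$ have columns $J_1w_l$ and $J_2r_l$, for $l\le d$. Given any $u_l$ with $\max_l\|u_l\|\le3$, Gaussian concentration gives $\|V\|^2\le C\kappa$ and $\|h\|=\tilde O(\sqrt{a_0})=o(1)$, except with probability $e^{-cN}$. For small $\kappa$ it follows that
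$$\mathbb P\big(\|\Sigma_s-I\|>2\varrho\mid u_1,\dots,u_d\big)\le e^{-cN}.\tag{11}$$

### 6.3. Bounding the separation

**Lemma 3.** *Under $\nu'$, for $s\in\{0,1\}$ and with probability $1-o(1)$, we have $\Sigma_s\in\mathcal A$ and*
$$1-1/(\Sigma_s^{-1})_{00}=da_0-s\Delta+o(\Delta).$$

*Proof.* By Bernstein's inequality and Gaussian tail bounds, the following hold with probability $1-o(1)$:

- the set $T'=\{j:y_j\ne0\}$ has at most $k/4$ elements;
- $\langle u_l,u_{l'}\rangle-1\{l=l'\}$, $\langle u_l,w_{l'}\rangle$, $\langle u_l,z_{l'}\rangle$ and $\|u_l\|_\infty$ are all $\tilde O(k^{-1/2})$;
- the entries of $w_l$ and $z_l$, and in Case II those of $Qz_l$ and $Qu_l$, are $\tilde O(N^{-1/2})$.

For the last claim, note that an entry of $Qu_l$ is a centered sum of at most $k$ independent terms. Each is nonzero with probability $q$, and then has Gaussian tails at scale $C/k\le CN^{-1/2}$.

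Woodbury's identity gives $\Gamma^{-1}=\Gamma_0^{-1}-VBV^T$ with $\|B\|\le2$. Put $\bar u=\sum_l\alpha_lu_l$. Then
$$\Gamma_0J_1h-\Gamma J_1\bar u=\Gamma_0\sum_l\big\{(\alpha_l\theta_l-\langle r_l,\bar u\rangle)J_1w_l-\langle w_l,\bar u\rangle J_2r_l\big\},$$
and the scalar coefficients are $\tilde O(\sqrt{a_0/k})$. The regression vector of variable $0$ is therefore
$$\beta=\Gamma^{-1}\Gamma_0J_1h=J_1\bar u+Ve,\qquad\|e\|=\tilde O(n^{-(1+\varepsilon)/2}).$$
It follows that
$$1-1/\omega_{00}=h^TJ_1^T\Gamma_0\beta=\sum_l\alpha_l^2+\tilde O(a_0k^{-1/2}).$$
Since $a_0k^{-1/2}\le n^{-1/2-\varepsilon}$, (10) gives the stated expansion.

Next,
$$\Sigma_s^{-1}=(0\oplus\Gamma^{-1})+\omega_{00}\binom1{-\beta}\binom1{-\beta}^T.$$
Let $\Omega'$ retain the entries on the support of $\Gamma_0^{-1}$ and on the square block indexed by $\{0\}\cup T'$. This includes the diagonal and uses at most $k/2$ entries per column.

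The rows of $V$ have norm $\tilde O(N^{-1/2})$, except that in Case I those in $T'$ have norm $\tilde O(N^{-1/2}+\theta k^{-1/2})$. So each remaining entry of $\Sigma_s^{-1}$ is
$$\tilde O\big(N^{-1}+n^{-(1+\varepsilon)/2}N^{-1/2}+\theta(kN)^{-1/2}1\{\text{Case I}\}\big).$$
Dividing the three terms by $kn^{-1/2-\varepsilon}/N$ gives, respectively,
$$\frac{n^{1/2+\varepsilon}}k\le n^{-1/6},\qquad\frac{n^{\varepsilon/2}\sqrt N}k\le n^{-\varepsilon},\qquad\frac{n^{\varepsilon/2}N^{3/4}}{k^{5/4}}\le n^{-3\varepsilon/4}.$$
Here we used $k\ge n^{2/3+\varepsilon}$, $N\le n^2/k$ and, in Case I, $N\le n^{10/9}$. Together with (11), this shows that $\Sigma_s\in\mathcal A$. ∎

### 6.4. Walk polynomials and integration by parts

Fix $F$ as in Lemma 2. Write $\zeta_j=\partial/\partial h_j$ and $\xi_{ij}=\partial/\partial H_{ij}$. Since $\Sigma(h,H)$ is affine, these commuting operators are linear forms in $\nabla$. Thus $\|\cdot\|_*$ applies to polynomials in $(\zeta,\xi)$.

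Attach $\zeta_j$ to the edge $\{0,j\}$, and $\xi_{ij},\xi_{ji}$ to the edge $\{i,j\}$. When evaluated at $\Xi$, variables on different edges are independent, because $\Gamma_0J_ae_i\perp\Gamma_0J_{a'}e_j$ for $i\ne j$. Each variable has variance at most $v$, or $2v$ on a loop. Here $v=(1+\varepsilon)n$ in Case I and $v=Cn$ in Case II. With a suitable $C'_\varepsilon$, we have $v\le v_*$ and $N/v\ge p/v_*$.

A *walk polynomial* with weight vectors $c_1,\dots,c_\ell$ is
$$P=\sum_{j_1,\dots,j_\ell}\prod_{i=1}^\ell c_i(j_i)\,x^{(i)}_{j_{i-1}j_i},$$
where $j_0$ is fixed and $x^{(i)}_{jj'}$ is a variable attached to $\{j,j'\}$.

**Lemma 4.** *A walk polynomial satisfies*
$$\|P\|_*^2\le v^\ell\prod_{i=1}^\ell\big(\|c_i\|^2+2\ell\|c_i\|_\infty^2\big).$$
*If $j_0=0$, $c_\ell=e_0$ and the other weights vanish at $0$, the last factor may be replaced by $3$.*

*Proof.* Write $P(\Xi)=\sum_{\mathbf j}a_{\mathbf j}X_{\mathbf j}$, where $X_{\mathbf j}$ is the monomial of the walk $\mathbf j$. Then
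$$\|P\|_*^2\le\sum_{\mathbf j}a_{\mathbf j}^2\sum_{\mathbf j'}|\mathbb EX_{\mathbf j}\overline{X_{\mathbf j'}}|.$$
By Wick's formula, the inner sum is at most $v^\ell$ times the number of ways to order and orient the labeled edges of $\mathbf j$ into a walk from $j_0$. A loop counts as having two orientations.

By parity, such a walk ends at $j_\ell$. Add a half-edge at its start and another at its end. The walk is determined by how it pairs the half-edges at each vertex. A vertex occurring $a$ times in $(j_0,\dots,j_\ell)$ has $(2a-1)!!$ pairings. So the count is at most
$$\prod_{i=1}^\ell\big(1+2\#\{0\le i'<i:j_{i'}=j_i\}\big).$$
Summing successively over $j_\ell,\dots,j_1$ proves both claims. ∎

Write $\langle P\rangle=\mathbb E[(P(\nabla)F)(\Sigma_s)]$, where the expectation may be conditional and $P$ may have random coefficients. We will use two conditionings. Under each, the triples $(g_l,w_l,r_l)$ are independent Gaussian vectors.

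Fix $l$ and drop it from $g,w,r,\alpha$. Put
$$Z=\binom wr,\qquad\mathbf D=\begin{pmatrix}0&\xi\\\xi^T&0\end{pmatrix},\qquad\mathbf C=\operatorname{Cov}(Z),\qquad\mathbf C_{Zg}=\operatorname{Cov}(Z,g).$$
On functions of $(h,H)$ we have $\nabla_g=\alpha\zeta$ and $\nabla_Z=\mathbf DZ$. For nonrandom $P$, Gaussian integration by parts gives
$$\langle ZP\rangle=\langle(\mathbb EZ+\alpha\mathbf C_{Zg}\zeta+\mathbf C\mathbf DZ)P\rangle.$$
Iterating, we obtain
$$\langle\mathbf DZP\rangle=\sum_{i=0}^{L-1}\big\langle\mathbf D(\mathbf C\mathbf D)^i(\mathbb EZ+\alpha\mathbf C_{Zg}\zeta)P\big\rangle+\big\langle\mathbf D(\mathbf C\mathbf D)^LZP\big\rangle.\tag{12}$$

In both uses, each block of $\mathbf C$ is a multiple of $I$ of size at most $2\kappa/N$, with one exception. The $rr$ block may have an extra summand $\theta_l^2(1-t_l)\operatorname{diag}(\sigma)$, where $\|\sigma\|\le Ck^{-1/2}$ and $\|\sigma\|_\infty\le C/k$. Call this summand *special*.

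For $i\le L$, an entry of $\mathbf D(\mathbf C\mathbf D)^i$ is a sum of at most $4^i$ walk polynomials with $i$ interior weights. By Lemma 4, each ordinary weight, together with one edge, contributes a factor at most $C\kappa\sqrt{n/N}$ to the norm $|\cdot|_\sharp$. Each special weight contributes at most $Cn^{-\varepsilon}\sqrt{N/n}$.

Every edge has one $w$ end and one $r$ end, so between any two $rr$ weights there is a $ww$ weight. All but one of the factors $\sqrt{N/n}$ therefore cancel. A walk with $e$ special weights thus satisfies
$$|\cdot|_\sharp\le n\,(C\kappa)^i(n^{-\varepsilon}/\kappa)^e.\tag{13}$$

For small $\kappa$, each entry of $\mathbf D(\mathbf C\mathbf D)^L$ then has norm at most $n\kappa^{L/2}\le n^{-14}$. The coordinates of $Z$ have bounded second moments. Suppose $P=P_1\cdots P_j$ with $j\le D_0$ and degrees $O(L)$. By Cauchy–Schwarz, Lemma 2(b) and (8), each coordinate of the remainder in (12) is
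$$O(n^{-12})\,|P_1|_\sharp\cdots|P_j|_\sharp.\tag{14}$$

### 6.5. Bounding the affinity

**Lemma 5.** *For $s\in\{0,1\}$, $\mathbb E_{\nu'}F(\Sigma_s)=\mathbb E_\nu F(\Sigma_s)+o(1)$.*

*Proof.* Change the laws of $y_1,\dots,y_N$ one at a time. Fix $j$ and condition on the other $y_{j'}$. By Bernstein's inequality, $\sum_{j'\ne j}u_{lj'}^2\le4$ for all $l$, except with probability $O(n^{-10})$.

On this event, let $\langle\cdot\rangle_y$ denote the bracket given also $y_j=y$, where $\|y\|_\infty\le\log n$. Only the $w_l$ and $z_l$ are now random. By (11), Lemma 2(b) applies. Denote the coordinates of $y$ by $y^{(l)}$. For $P$ not depending on $y$,
$$\frac\partial{\partial y^{(l)}}\langle P\rangle_y=\sqrt{(1-t_l)/k_0}\,\big\langle\{\alpha_l\zeta_j+\theta_l(\xi^Tw_l)_j\}P\big\rangle_y.$$

The quantity $(\xi^Tw_l)_j$ is a coordinate of the second block of $\mathbf DZ$, so we apply (12). Here there is no special summand, and
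$$\mathbb EZ=\binom0{\theta_lu_l},\qquad\mathbf C_{Zg}=\frac{\theta_l}N\binom{\kappa I}{-b_lI}.$$
The second block of $\mathbf D\,\mathbb EZ$ is zero. Hence every surviving walk has at least one interior weight. By Lemma 4, the walks with $i\ge1$ interior weights have total norm $\tilde O(\theta\sqrt n)(C\kappa\sqrt{n/N})^i$. Their sum over $i$ is $\tilde O(\theta n/\sqrt N)$.

These polynomials depend on $y$ only through the coordinate $u_{lj}$ of $\mathbb EZ$, and that dependence is affine. Thus, up to the error (14),
$$\frac\partial{\partial y^{(l)}}\langle P\rangle_y=\big\langle(A_l+y^{(l)}A_l')P\big\rangle_y,$$
where the polynomials $A_l,A_l'$ do not depend on $y$ and
$$|A_l|_\sharp+|A_l'|_\sharp=\tilde O\Big(\sqrt{\frac{a_0n}k}+\frac{\theta^2n}{\sqrt{kN}}\Big)=\tilde O(n^{-\varepsilon/2}).$$

For $x\in[0,1]$ put $S_x=\sum_l\{y^{(l)}A_l+x(y^{(l)})^2A_l'\}$, so that $|S_x|_\sharp\le n^{-\varepsilon/3}$. Integrating along the segment from $0$ to $y$, and repeating this $D_0$ times, gives
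$$\langle1\rangle_y=\sum_{i=0}^{D_0-1}\int_{1>x_1>\dots>x_i>0}\langle S_{x_1}\cdots S_{x_i}\rangle_0\,dx+O(n^{-10}).$$
The last iterated integral was bounded by $2n^{-\varepsilon D_0/3}$, using (8) and Lemma 2(b).

The displayed sum is a polynomial in $y$ of degree at most $D$, whose coefficients have bounded absolute sum. It has the same expectation under $\nu$ and $\nu'$. Both laws have Gaussian tails, so the region $\|y\|_\infty>\log n$ contributes $O(n^{-10})$. Summing over $j\le N$ proves the lemma. ∎

**Lemma 6.** *If $c_1$ is small enough, then $|\mathbb E_\nu F(\Sigma_1)-\mathbb E_\nu F(\Sigma_0)|\le1/4+o(1)$.*

*Proof.* Condition on the set $T$ of indices $j$ at which the component $\mathcal N(0,I_d)$ is drawn. With probability $1-o(1)$ we have $|T|\le k/4$. Put $\sigma=\mathbf 1_T/k_0-\mathbf 1/N$ and $\mathbf S=\operatorname{diag}(\sigma)$.

The $u_l$ are now independent centered Gaussian vectors with covariance $I/N+(1-t_l)\mathbf S$. They satisfy $\max_l\|u_l\|\le3$ except with probability $e^{-ck}$. So Lemma 2(b) applies, by (11). For component $l$ we have $\mathbb EZ=0$ and
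$$\mathbf C=\frac1N\begin{pmatrix}\kappa I&-b_lI\\-b_lI&\tau_lI\end{pmatrix}+(1-t_l)\begin{pmatrix}0&0\\0&\theta_l^2\mathbf S\end{pmatrix},$$
$$\mathbf C_{Zg}=\frac{\theta_l}N\binom{\kappa I}{(1-b_l)I}+(1-t_l)\binom0{\theta_l\mathbf S},\qquad\operatorname{Cov}(g)=\frac{1+\kappa\theta_l^2}NI+(1-t_l)\mathbf S.$$

We have $\frac d{ds}\langle1\rangle=\sum_l\lambda_l'\langle\zeta^Tg_l\rangle/(2\alpha_l)$. Integration by parts gives
$$\langle\zeta^Tg\rangle=\langle\alpha\zeta^T\operatorname{Cov}(g)\zeta+\zeta^T\mathbf C_{Zg}^T\mathbf DZ\rangle.$$
Each coordinate of $\mathbf C_{Zg}\zeta$ has norm $|\cdot|_\sharp\le1$. So (10), (12) and (14) yield
$$\frac d{ds}\langle1\rangle=\frac12\Big\langle\sum_l\lambda_l'\mathcal P_l\Big\rangle+o(1),\qquad
\mathcal P_l=\zeta^T\operatorname{Cov}(g)\zeta+\sum_{\ell=1}^L\zeta^T\mathbf C_{Zg}^T\mathbf D(\mathbf C\mathbf D)^{\ell-1}\mathbf C_{Zg}\zeta.$$

Expand $\mathcal P_l$ in powers of $1-t_l$. A term of degree greater than $D_0$ has at least $D_0-1$ special weights. By (13), all such terms together have norm $O(N^2n^{1-\varepsilon(D_0-1)})=o(1)$. The terms of degrees $1,\dots,D_0$ are annihilated by $\Lambda_1$.

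Consider the terms of degree zero. The measure $\Lambda_4$ annihilates $(1+\kappa\theta_l^2)\zeta^T\zeta/N$. In the other terms it replaces $\theta_l^2$ by $\theta^2$. The measure $\Lambda_2$ sets $\tau_l=0$, which removes every walk with an $rr$ weight. Multiplying out the blocks, the remaining part of $\sum_l\lambda_l'\mathcal P_l$ is
$$\Delta\sum_{\ell=1}^L\sum_{a=0}^\ell\Big(\int f_{\ell,a}\,d\Lambda_3\Big)\frac{\zeta^T(\xi^T)^a\xi^{\ell-a}\zeta}{N^{\ell+1}},\qquad
f_{\ell,a}(b)=\begin{cases}(1-b)(-b)^{\ell-1},&a\in\{0,\ell\},\\(1-b)^2(-b)^{\ell-2},&0<a<\ell.\end{cases}$$

Up to sign, the integrals are first and second differences of the sequence $\phi(i/m)$. They vanish unless $m<\ell\le2m+1$. In that range their absolute sum over $a$ is $O(1/m)+O(\ell/m^2)=O(1/m)$, with absolute constants.

By Lemma 4, each fraction has squared norm $\|\cdot\|_*^2\le4v(v/N)^{\ell+1}$. Different values of $\ell$ give orthogonal polynomials. Lemma 2(b) now gives
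$$\Big|\frac d{ds}\langle1\rangle\Big|\le C_0\,\Delta\sqrt{\frac vm}\max_{m\le j\le2m+2}\Big(\frac vN\Big)^{j/2}+o(1)\le C_0c_1+o(1),$$
where $C_0$ is absolute. The last inequality uses the second term of (3). Take $c_1\le1/(4C_0)$, integrate over $s$, and average over $T$. ∎

### 6.6. Conclusion

Let $\hat\omega$ have maximal risk $\bar R$ over $\mathcal G_0(M,k)$. Put $\omega_*=(1-da_0+\Delta/2)^{-1}$, and apply Lemma 2 to $f=1\{\hat\omega>\omega_*\}$.

Since $da_0=o(1)$, Lemma 3 shows that under $\nu'$, with probability $1-o(1)$, both $\Sigma_0$ and $\Sigma_1$ lie in $\mathcal A$ and
$$(\Sigma_0^{-1})_{00}\ge\omega_*+\Delta/3,\qquad(\Sigma_1^{-1})_{00}\le\omega_*-\Delta/3.$$
Lemma 2(a) and Markov's inequality give
$$\mathbb E_{\nu'}F(\Sigma_0)-\mathbb E_{\nu'}F(\Sigma_1)\ge1-6\bar R/\Delta-o(1).$$
By Lemmas 5 and 6, the left side is at most $1/4+o(1)$. Hence $\bar R\ge\Delta/10$ for large $n$, which proves (3). ∎
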